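# The Incidence of Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Who gains when firms forecast better? I study competitive economies with general smooth technologies, any number of inputs, and arbitrary information. Unless a spanning condition holds, improvements in data that raise output by at most $\varepsilon$ can move factor prices by order $\sqrt\varepsilon$ in either direction. I determine the exact limiting set of price changes. With two inputs and homogeneous revenue, better data never lower the wage if and only if the technology combines a Cobb–Douglas activity with a labor-only activity. For all but two CES elasticities, data can therefore reduce wages by arbitrarily many times the output they create. A monopolistic provider exploits this by garbling its data. In the two-input economy, such garbling harms workers exactly when the undistorted data raise the labor share.

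**Keywords:** inequality, data, factor prices, Blackwell order, information design

**JEL Classification:** D24, D33, D42, D83

## 1 Introduction

Forecasts help firms decide how much to invest, and firms often buy them from providers with market power. Groh (2026) raises two questions about this market. How are the gains from data divided between workers and capital owners? And how does a provider's market power change that division? He answers them for CES technologies and all-or-nothing information, and he extends the first answer to Gaussian signals of log-normal profitability. The elasticity of substitution turns out to be decisive. In particular, better data raise the wage whenever capital and labor are complements.

I take up both questions without a functional form for technology or information. Firms rent any number of capital goods on the basis of a signal, and they hire any number of types of labor once their state is known. Data improve when the signal becomes more informative in the sense of Blackwell (1953). A provider may sell any garbling of its database.

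The main result is a square-root law. Consider all improvements that raise output by at most $\varepsilon$. The resulting changes in factor prices, divided by $\sqrt{2\varepsilon}$, converge to a set that I characterize exactly. This set is symmetric around zero. Whenever it is nontrivial, a small improvement can redistribute arbitrarily more income than it creates, and in either direction. The set is determined by the information that firms currently regard as worthless.

I then find all homogeneous two-input technologies that escape this conclusion. They form one explicit family, which contains only two CES elasticities and no case of complements. Within the family, data weakly raise both factor prices and weakly lower the labor share. Thus the finding that data benefit workers under complementarity depends on the type of data as well as on technology.

The same force governs the sale of data. By blurring distinctions that barely matter to its customers, a monopolist can move factor prices at negligible cost. It does so whenever its database is rich enough. In the CES case with an elasticity below one, it suffices that profitability has interval support and that a database of exact forecasts misses some firms, however few. Workers are then strictly harmed. Finally, for complements I derive the exact frontier between output and the labor share. When enough firms fail, I also solve the provider's design problem: it sells false positives, which leave part of the capital stock idle.

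**Related Literature:** The closest paper is Groh (2026). I adopt his timing and his dual representation of equilibrium. The timing goes back at least to Hartman (1976), and David, Hopenhayn, and Venkateswaran (2016) quantify the associated information friction.

It is known that information can have ambiguous effects on a single decision maker. Following Epstein (1980), Gollier, Jullien, and Treich (2000) and Salanié and Treich (2009) show that anticipated information has an unambiguous effect on current choices only in special classes of models. Closer to my analysis, Farboodi, Haghpanah, and Shourideh (2025) show that welfare is monotone in a price discriminator's information only if a spanning condition holds. They also bound the welfare effects using the curvature of the value function in beliefs. My spanning condition is a counterpart of theirs and of the twist condition of Kolotilin, Corrao, and Wolitzky (2025). To my knowledge, the square-root law with its exact limit, the classification of technologies, and the results on the provider are new.

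The contrast between second-order losses and first-order redistribution recalls Akerlof and Yellen (1985), although all firms here optimize exactly. The proof combines the Le Chatelier principle (Samuelson, 1947) with the idea behind Glaeser's (1963) bound on the gradient of a nonnegative function. Asking which outcomes some information structure can generate follows Bergemann, Brooks, and Morris (2015).

Finally, sellers of information are known to degrade it when buyers affect one another (Admati and Pfleiderer, 1986; Bimpikis, Crapis, and Tahbaz-Salehi, 2019; Bonatti, Dahleh, Horel, and Nouripour, 2024). As in Segal (1999), the distortion here comes from the seller's effect on buyers' outside option. My pooling argument resembles those of Rayo and Segal (2010).

## 2 Baseline Model

*Firms and production:* Each of a unit mass of firms draws an idiosyncratic state $\omega$ from a prior $\mu_0$ on a compact metric space $\Omega$. Aggregates are deterministic. There are $k\ge1$ capital goods and $\ell\geq1$ types of labor, with fixed supplies $e\gg0$ and competitive prices $p=(r,w)$. Inputs $x=(K,N)\ge0$ yield revenue $R(\omega,x)\geq0$.

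**Assumption 1.** $R$ is continuous, and concave in $x$. For $x\gg0$, its gradient $\nabla R$ in $x$ is strictly positive, its Hessian is negative definite, and both are continuous in $(\omega,x)$. Two Inada conditions hold. First, $\max_\omega R(\omega,x)/|x|\to0$ as $|x|\to\infty$. Second, for every $C$, the set $\{(\omega,x):x\gg0,\ |x|\le C,\ |\nabla R|\le C\}$ is compact.

The *profitability economy* is the following special case. There is one capital good and one type of labor, the state $A$ lies in a compact subset of $(0,\infty)$, and $R=AF(K,N)$ with $F$ homogeneous of degree $\theta\in(0,1)$. I write $m=1/(1-\theta)$ and $\rho=r/w$. The *CES economy* further has
$$F=(aK^\gamma+bN^\gamma)^{\theta/\gamma},\qquad a,b>0,\quad a+b=1,\quad \sigma=\frac1{1-\gamma}\in(0,\infty),$$
with the Cobb–Douglas limit at $\gamma=0$. It satisfies Assumption 1.

*Data and timing:* An information structure is a distribution $\tau$ of posterior beliefs $\mu$ with mean $\mu_0$. A firm rents capital knowing $\mu$, then learns $\omega$ and hires labor. A *refinement* of $\tau$ is a joint distribution $\nu$ of beliefs $(\mu,\mu')$ with $\mu\sim\tau$ and $\mathbb E[\mu'\mid\mu]=\mu$. The distribution $\tau_\nu$ of $\mu'$ represents better data, and $\tau$ is a *garbling* of $\tau_\nu$.

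*Equilibrium:* Define
$$U(\omega,K,p)=\max_{N\geq0}\{R(\omega,K,N)-w\cdot N\}-r\cdot K,\qquad \pi(\mu,p)=\max_{K\geq 0}\mathbb E_\mu[U(\omega,K,p)].$$
Let $K(\mu,p)$ be the optimal capital and $X(\mu,p)=-\nabla_p\pi$ the vector of expected input demands. Prices $p\gg0$ are an equilibrium if $\mathbb E_\tau[X(\mu,p)]=e$.

Lemma 1 shows that the equilibrium exists and is unique. I denote its prices by $p(\tau,e)$ and its output (aggregate revenue) by $Y(\tau,e)$. The responsiveness of aggregate demand at these prices is the positive definite matrix
$$M(\tau,e)=\mathbb E_\tau[\nabla^2_p\pi(\mu,p(\tau,e))].$$
A change in supplies moves prices according to $\partial p/\partial e=-M^{-1}$. I omit $e$ when it is fixed.

## 3 Analysis: Exogenous Data

Fix $\tau$, and let $p$ and $M$ be its equilibrium values. For a firm with belief $\mu$, define two functions of the state:
$$u(\omega)=U_K(\omega,K(\mu,p),p),\qquad \xi_v(\omega)=\frac{d}{dt}\Big|_{t=0}U_K\big(\omega,K(\mu,p+tv),p+tv\big).$$
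The first is the realized marginal profit of capital. The second is its response to a price change in direction $v$. Both have mean zero under $\mu$.

I call $\tau$ *regular* if almost every $\mu$ either is a point mass or has a nonsingular matrix $\mathbb E_\mu[uu^\top]$. In the profitability economy, every $\tau$ is regular (Lemma 3).

A refinement is *neutral* at $p$ if $K(\mu',p)=K(\mu,p)$ almost surely. For example, it may tell firms whether their prospects are safe or risky without changing their optimal investment. A neutral refinement leaves prices and output unchanged, but it makes demand more responsive (Lemma 2). The matrix
$$\Gamma_\nu=M^{-1}-M(\tau_\nu)^{-1}$$
is therefore positive semidefinite. It measures how much $\nu$ dampens the price impact of supply shocks. Finally, let
$$P(\varepsilon)=\{p(\tau_\nu)-p(\tau):\ \nu\text{ refines }\tau,\ \ Y(\tau_\nu)-Y(\tau)\le\varepsilon\}.$$

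**Theorem 1 (The Square-Root Law).** *Let $\tau$ be regular.*

- *As $\varepsilon\downarrow0$, the set $P(\varepsilon)/\sqrt{2\varepsilon}$ converges in Hausdorff distance to the compact set*
$$Z=\bigcup_{\nu\text{ neutral}}\big\{\Gamma_\nu^{1/2}h:\ |h|\le1\big\}.$$
*In particular, for every vector $c$, the largest and the smallest attainable changes in $c\cdot p$ are*
$$\pm\sqrt{2\varepsilon\,\Gamma(c)}+o(\sqrt\varepsilon),\qquad\text{where }\ \Gamma(c)=\max_{\nu\text{ neutral}}c^\top\Gamma_\nu c .$$
- *Let $v=M^{-1}c$. Then $\Gamma(c)=0$ if and only if the following spanning condition holds: for almost every $\mu$, each component of $\xi_v$ coincides on the support of $\mu$ with a linear combination of the components of $u$.*

The index $c\cdot p$ may be one wage, the total wage bill, or the gap between skilled and unskilled wages. If the spanning condition fails, some improvements in data raise this index and others lower it. In both cases, the ratio of the change to the output gain is unbounded. The condition is restrictive: mean-zero functions on $n$ states form a space of dimension $n-1$, of which $u$ spans at most $k$ dimensions.

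To see the intuition, take a signal that would be worthless if factor supplies were slightly different, at a distance $t$ from their actual level. As a function of supplies, its output gain is nonnegative and vanishes at that nearby point. The actual gain is thus of order $t^2$. But factor prices are the derivatives of output with respect to supplies, so they change by order $t$. Placing the nearby point on the opposite side reverses the sign.

I next determine which technologies avoid this outcome.

**Theorem 2 (Data and Factor Income).** *Consider the profitability economy.*

- *Suppose that, for some $a_0\ge0$, $a_1>0$ and $\alpha\in(0,\theta]$,*
$$F(K,N)=\max_{N_1+N_2=N}\big\{a_0N_1^\theta+a_1K^\alpha N_2^{\theta-\alpha}\big\}.\tag{1}$$
*Then, for all priors, supplies and initial data, every refinement weakly raises the wage and the rental rate and weakly lowers the labor share.*
- *For every other $F$, there are supplies and a three-point prior such that, starting from no data, $Z$ is a nondegenerate segment of the line $e\cdot z=0$. Improvements that raise output by at most $\varepsilon$ then transfer income of order $\sqrt\varepsilon$ from labor to capital, and others do the reverse.*
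- *In the CES economy with $\sigma\notin\{1,m\}$, the preceding conclusion holds for all priors, supplies and initial data at which a positive mass of beliefs has at least four support points. Three suffice if $\sigma\le2$.*

Hence the wage is monotone in data if and only if technology takes the form (1). The same is true of the rental rate and of the labor share. Under (1), data act like technical progress in the activity that uses capital. They draw workers into that activity and make no factor worse off. Among CES technologies, only $\sigma=1$ and $\sigma=m$ are of this form.

There is no conflict with Groh (2026), who compares information structures along particular paths. Theorem 2 shows that, when the inputs are complements, other improvements move the wage in the opposite direction.

## 4 Optimal Selling of Data

### 4.1 Model

A monopolist owns a database, which is an information structure $\bar\tau$. It posts a menu of garblings of $\bar\tau$ and fees, at zero cost. Firms choose from the menu while holding the prior, and production follows. I select the provider's preferred equilibrium.

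Any menu induces a distribution of beliefs $\tau$, non-buyers included, that is a garbling of $\bar\tau$. No firm pays more than its gain over remaining uninformed. Revenue is therefore at most
$$V(\tau)=\mathbb E_\tau[\pi(\mu,p(\tau))]-\pi(\mu_0,p(\tau)).\tag{2}$$
Selling $\tau$ to everyone at the fee $V(\tau)$ attains this bound. The provider thus maximizes the continuous function $V$ over the compact set of garblings. Selling to only some firms is a special case.

Under perfect competition the database is free, and prices are $\bar p=p(\bar\tau)$. A product $\tau$ *distorts* if $Y(\tau)<Y(\bar\tau)$. Otherwise, it leads to the prices $\bar p$ (Lemma 2).

### 4.2 Analysis

Let $c=e-X(\mu_0,\bar p)$ be the excess supply that would arise at the competitive prices if firms lost their data, and let $v=M(\bar\tau)^{-1}c$. I call the database *rich* if its support contains beliefs $\mu_1,\mu_2$ with three properties:

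- (R1) $K(\mu_1,\bar p)=K(\mu_2,\bar p)$.
- (R2) $K(\cdot,\bar p)$ maps every neighborhood of $\mu_2$ in the support of $\bar\tau$ onto a neighborhood of $K(\mu_2,\bar p)$.
- (R3) $K_p(\mu_1,\bar p)v\ne K_p(\mu_2,\bar p)v$.

In words, two forecasts call for the same investment but for different reactions to prices, and forecasts near the second one call for every nearby investment.

**Theorem 3 (Market Power and Factor Incomes).**

- *If the database is rich, every optimal product distorts.*
- *If an optimal product distorts, its prices $p^*$ satisfy $c\cdot(p^*-\bar p)<0$.*
- *Consider the profitability economy. If the labor share is higher under $\bar\tau$ than without data, every distorting optimal product yields $w^*<\bar w$ and $r^*>\bar r$. If it is lower, both inequalities are reversed. If it is the same, no optimal product distorts.*

The provider benefits from making life harder for a firm without data. It therefore raises the price of the input on which such a firm relies most. Pooling two forecasts that call for almost the same investment achieves this cheaply, since the loss in value is of second order and the shift in demand is of first order. In the profitability economy, the loser from this distortion is the factor whose share the data would have raised, whatever the technology.

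**Corollary 1 (Incomplete Coverage).** *Consider the CES economy with $\sigma\le2$ and $\sigma\notin\{1,m\}$, and a prior whose support is a nondegenerate interval. Suppose the database reveals $A$ for a randomly drawn share $\lambda\in(0,1)$ of firms and nothing for the rest. Then every optimal product distorts. Relative to competition, the wage is strictly lower and the rental rate strictly higher if $\sigma<1$. The reverse holds if $\sigma>1$.*

Groh (2026) establishes harm to workers when $\sigma$ is sufficiently close to zero. With designed products and any gap in coverage, the harm arises for every $\sigma<1$.

## 5 Extensions

I now turn to the environment of Groh (2026) with complements. Technology is CES with $\sigma<1$, supplies are $e=(1,1)$, and $A$ has any distribution on $[0,\infty)$ with $Y_F\equiv(\mathbb E[A^m])^{1/m}\in(0,\infty)$. Firms with $A=0$ *fail*. Assumption 1 need not hold and is not used. Full information yields output $Y_F$. Let $s=w/(w+r)$ be labor's share of factor income.

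**The limits of data:** Although the effect of a given improvement is ambiguous, the set of possible outcomes has a closed form.

**Proposition 1 (Output and the Labor Share).** *In every equilibrium under any information structure, either $(s,Y)=(b,Y_F)$ or*
$$0<s<b\qquad\text{and}\qquad 0<Y\le Y_F\,(s/b)^{\sigma\theta/(1-\sigma)}.\tag{3}$$
*The bound on $Y$ binds if and only if all producing firms have the same capital–labor ratio. Conversely, every pair satisfying (3) arises for some prior with the given $Y_F$ and some information structure.*

**The optimal data product:** Suppose that $\Pr(A=0)>0$ and that the database is perfect. A *false-positive product* with accuracy $q\in[\Pr(A>0),1]$ reports every positive $A$ truthfully. It also sends some failing firms a report drawn from the distribution of $A$ given $A>0$, so that each positive report is true with probability $q$. The other failing firms learn that they will fail. The outcome is
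$$Y(q)=Y_FF(q,1),\qquad w(q)=Y_FF_N(q,1),\qquad r(q)=Y_F\,qF_K(q,1).\tag{4}$$
This is what would happen under full information if capital owners withheld a share $1-q$ of the capital stock and shared the rent on the remainder. Use (4) to define, for all $q\in(0,1]$,
$$W(q)=(1-\theta)Y(q)-\pi\big(\mu_0,(r(q),w(q))\big).$$
Let $q_c$ maximize $r(q)$ on $(0,1]$. This is the choice of a capital cartel.

**Proposition 2 (Selling False Positives).** *$W$ has a unique maximizer $q^*\in[q_c,1]$, and no product earns more than $W(q^*)$.*

- *If $\Pr(A>0)\le q^*$, the false-positive product with accuracy $q^*$ is optimal. Every optimal product then yields the outcome (4) at $q^*$ and places a share $1-q^*$ of capital in failing firms. The condition holds for all two-point priors and whenever $\Pr(A>0)\le q_c$.*
- *Let $(K_0,N_0)$ be an uninformed firm's expected inputs at the full-information prices. The provider strictly gains from distorting if and only if*
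$$(\theta-\gamma)\,b\,(K_0-N_0)>1-\theta+\theta K_0 .$$

The provider thus acts as a moderate cartel for capital. False positives keep capital scarce, which hurts a firm that tries to operate without data.

## 6 Conclusion

Outside one explicit family of technologies, knowing that data have improved is not enough to know whether workers gain. Even the size of the output gain is a poor guide, because redistribution can be of the order of its square root. A provider with a rich database can use this gap to steer factor prices.

Two limits of the analysis should be noted. The square-root law is asymptotic, and its constant may be small when firms face little residual uncertainty. Moreover, I obtain the optimal product in closed form only under the condition in Proposition 2. Beyond that case, I establish when and in which direction the provider distorts, under the stated hypotheses.

## Proofs

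Spaces of probability measures carry the topology of weak convergence. I begin with three lemmas. Write $H(\mu,p)=-\mathbb E_\mu[U_{KK}]$ and $\Phi_\tau(p)=\mathbb E_\tau[\pi(\mu,p)]+p\cdot e$. Derivatives of $U$ are evaluated at $K(\mu,p)$.

**Lemma 1.**

*(a) For $p\gg0$, optimal inputs are unique and interior. The functions $K,K_p,\pi,\pi_p,\pi_{pp}$ are continuous in $(\mu,p)$, and*
$$K_p=H^{-1}\mathbb E_\mu[U_{Kp}],\qquad \pi_{pp}=\mathbb E_\mu[U_{pp}]+K_p^\top HK_p .\tag{5}$$
*The matrices $H$ and $\pi_{pp}$ are positive definite.*

*(b) There is a unique equilibrium. Its prices minimize $\Phi_\tau$, and $Y=\min\Phi_\tau$. Moreover, $\nabla_eY=p$ and $\nabla_e^2Y=-M^{-1}$, and $Y,p,M$ are continuous in $(\tau,e)$.*

**Proof of Lemma 1:** (a) The first Inada condition bounds optimal inputs uniformly on compact sets of prices. The second makes the slope of $R(\omega,\cdot)$ infinite along any segment that leads from the boundary into the interior (Rockafellar, 1970, Lemma 26.2). Optimal labor is therefore interior when $K\gg0$, and by monotone convergence optimal capital is interior. Strict concavity gives uniqueness, and the maximum theorem gives continuity.

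By the implicit function and envelope theorems, $U$ is twice continuously differentiable in $(K,p)$. The matrix $U_{KK}=R_{KK}-R_{KN}R_{NN}^{-1}R_{NK}$ is negative definite, $U_{ww}=-R_{NN}^{-1}$ is positive definite, and the other blocks of $U_{pp}$ vanish. Differentiating $\mathbb E_\mu[U_K]=0$ and $\pi_p=\mathbb E_\mu[U_p]$ yields (5). If $v=(v_r,v_w)\neq0$, then either $v_w\ne0$ or $K_pv=-H^{-1}v_r\ne0$. In both cases, $v^\top\pi_{pp}v>0$.

(b) Equilibria are the critical points of the strictly convex function $\Phi_\tau$, so there is at most one. At such a point, $\Phi_\tau$ is the sum of profits and factor payments, which is $Y$.

For existence, note that $\Phi_\tau(p)\ge p\cdot e/2$, because a firm can choose $x=e/2$. For $\delta\in(0,1]$, the function $\Phi_\tau(p)-\delta\sum_j\ln p_j$ thus has a minimizer $p^\delta\gg0$, bounded uniformly in $\delta$. At $p^\delta$, aggregate demand for input $j$ is $e_j-\delta/p^\delta_j\le e_j$. The firms' first-order conditions give $\mathbb E[\nabla R]=p^\delta$, where the expectation is over firms and states.

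By Markov's inequality, there is a $C$, independent of $\delta$, such that $|x|\le C$ and $|\nabla R|\le C$ with probability at least $1/2$. On this compact set, each component of $\nabla R$ is bounded away from zero. Hence so is each component of $p^\delta$, and any limit point as $\delta\to0$ is an equilibrium.

Minimizers of strictly convex functions vary continuously under locally uniform convergence, which gives continuity in $(\tau,e)$. The envelope and implicit function theorems give the derivatives. ∎

**Lemma 2.** *Let $p=p(\tau,e)$, and let $\nu$ refine $\tau$.*

*(a) $Y(\tau_\nu,e)\ge Y(\tau,e)$, with equality if and only if $\nu$ is neutral at $p$. In that case, $p(\tau_\nu,e)=p$.*

*(b) If $\nu$ is neutral at $p$, then for every $v$,*
$$v^\top\big(M(\tau_\nu)-M(\tau)\big)v=\mathbb E\Big[\mathbb E_{\mu'}[\xi_v]^\top H(\mu',p)^{-1}\,\mathbb E_{\mu'}[\xi_v]\Big].\tag{6}$$

*(c) If $\tau$ is regular, $\nu$ is neutral at $p$, and $p_n\to p$, then there are refinements $\nu_n\to\nu$ of $\tau$ such that $\nu_n$ is neutral at $p_n$.*

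**Proof of Lemma 2:** (a) At any prices $\tilde p$, the martingale property gives
$$\Phi_{\tau_\nu}(\tilde p)-\Phi_\tau(\tilde p)=\mathbb E\big[\pi(\mu',\tilde p)-\mathbb E_{\mu'}[U(\omega,K(\mu,\tilde p),\tilde p)]\big]\ge0 .$$
Equality holds if and only if $\nu$ is neutral at $\tilde p$. The claim follows because $p$ is the unique minimizer of $\Phi_\tau$.

(b) Since $\xi_v=U_{Kp}v+U_{KK}K_p(\mu)v$, and $\mu'$ and $\mu$ induce the same capital, (5) gives
$$\mathbb E_{\mu'}[\xi_v]=H(\mu')\big(K_p(\mu')-K_p(\mu)\big)v.$$
At this capital, $\mathbb E_{\mu'}[U_{pp}]$, $H(\mu')$ and $H(\mu')K_p(\mu')$ are linear in $\mu'$. Their conditional means are thus their values at $\mu$. Expanding the right-hand side of (6) and using (5) yields the left-hand side.

(c) Let $\delta_n=|p_n-p|^{1/2}$. We may assume $0<\delta_n<1$. Given $\mu$, let $u_n=U_K(\cdot,K(\mu,p_n),p_n)$ and $\Sigma_n=\mathbb E_\mu[u_nu_n^\top]$. By Lemma 1, there is a constant $L$ with $|u_n|\le L$ and $|u_n-u|\le L\delta_n^2$, uniformly in $(\omega,\mu)$. Neutrality means $\mathbb E_{\mu'}[u]=0$, so $|\mathbb E_{\mu'}[u_n]|\le L\delta_n^2$.

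If $\Sigma_n$ is nonsingular and $L^2\delta_n\|\Sigma_n^{-1}\|\le1$, set
$$\mu_n'=(1-\delta_n)\mu'+\delta_n(1+\vartheta_n\cdot u_n)\mu,\qquad \vartheta_n=-\frac{1-\delta_n}{\delta_n}\,\Sigma_n^{-1}\mathbb E_{\mu'}[u_n].$$
Otherwise, set $\mu_n'=\mu$. Since $|\vartheta_n\cdot u_n|\le1$ and $\mathbb E_\mu[u_n]=0$, the measure $\mu_n'$ is a belief. Since $\mathbb E[\vartheta_n\mid\mu]=0$, it has conditional mean $\mu$. By construction, $\mathbb E_{\mu_n'}[u_n]=0$. The law $\nu_n$ of $(\mu,\mu_n')$ is thus a refinement that is neutral at $p_n$.

By regularity, for almost every $\mu$ either the first case applies for all large $n$, or $\mu$ is a point mass and $\mu_n'=\mu'=\mu$. Hence $\mu_n'\to\mu'$ almost surely. ∎

**Lemma 3.** *Consider the profitability economy, and let $B=AK^{\theta-1}/w$.*

*(a) $U_K=w\,y(B)-r$, where $y$ is a bijection of $(0,\infty)$ with $y'>0$ that depends only on $F$. In particular, every $\tau$ is regular.*

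*(b) In equilibrium, $e\cdot p=\theta Y$ and $Mp=me$. For any belief, the ratio of capital to expected labor is a strictly decreasing function of $\rho$.*

*(c) Let $\chi=By'(B)$ and $\dot\rho=(v_r-\rho v_w)/w$. Then*
$$(\theta-1)\frac{K_pv}{K}-\frac{v_w}{w}=\frac{\dot\rho}{\mathbb E_\mu[\chi]},\qquad \xi_v=\frac{v_w}{w}\,u+w\dot\rho\Big(\frac{\chi}{\mathbb E_\mu[\chi]}-1\Big).\tag{7}$$
*If $Mv$ is not a multiple of $e$, then $\dot\rho\ne0$.*

*(d) In the CES economy with $\sigma\notin\{1,m\}$, regard $\chi$ as a function of $y$. Its second derivative has at most one zero, and none if $\sigma\le2$.*

**Proof of Lemma 3:** (a) The optimal ratio $n=N/K$ solves $BF_N(1,n)=1$. Hence $U_K=wy(B)-r$ with $y(B)=F_K(1,n)/F_N(1,n)$. The inequality $U_{KK}<0$ gives $y'>0$. An informed firm has an interior optimum at every $\rho>0$, so $y$ is onto. Since $u$ is strictly increasing in $A$, $\mathbb E_\mu[u^2]>0$ unless $\mu$ is a point mass.

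(b) Euler's theorem and the first-order conditions give $e\cdot p=\theta Y$. Demand is homogeneous of degree $-m$ in $p$, so $\pi_{pp}\,p=mX$, and hence $Mp=me$. Writing $X=(K,N)$, the same identity gives $N\,\partial_rK-K\,\partial_rN=-w\det(\pi_{pp})/m<0$.

(c) Along $p+tv$, the derivative of $\ln B$ is $(\theta-1)K_pv/K-v_w/w$ in every state. Differentiating $\mathbb E_\mu[y(B)]=\rho$ gives the first identity, and differentiating $w(y(B)-\rho)$ gives the second. Finally, $\dot\rho=0$ if and only if $v$ is a multiple of $p$, and $Mp=me$.

(d) Here $y=(a/b)n^{1/\sigma}$. With $\beta=bn^\gamma/(a+bn^\gamma)$, we have $d\ln B/d\ln n=(1-\beta)/\sigma+\beta/m$. Let $g=m(1-\beta)/\beta=m(a/b)^\sigma y^{1-\sigma}$. Then
$$\chi=\frac{my}{m(1-\beta)+\sigma\beta}=y+\frac{(m-\sigma)y}{\sigma+g},\qquad \frac{d^2\chi}{dy^2}=\frac{(m-\sigma)\,\sigma(1-\sigma)\,g\,(\sigma-2-g)}{y(\sigma+g)^3}.$$
The claim follows because $g$ is positive and strictly monotone in $y$. ∎

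**Proof of Theorem 1:** The refinements of $\tau$ form a compact set, since the marginal and martingale conditions are preserved under weak limits. Define the output gain at supplies $f\gg0$ by
$$G_\nu(f)=Y(\tau_\nu,f)-Y(\tau,f)\ge0 .$$
By Lemma 1, $\nabla G_\nu(e)$ is the change in prices, and $G_\nu$ and its first two derivatives are continuous in $(\nu,f)$. By Lemma 2, the neutral refinements are those with $G_\nu(e)=0$, and for them $\nabla^2G_\nu(e)=\Gamma_\nu$. Hence they form a compact set, $Z$ is compact, and the maximum defining $\Gamma(c)$ is attained.

**Part 1: Every limit lies in $Z$.** Let $\varepsilon_n\to0$ and $G_{\nu_n}(e)\le\varepsilon_n$. Put $t_n=\sqrt{2\varepsilon_n}$ and $z_n=\nabla G_{\nu_n}(e)/t_n$. Along a subsequence, $\nu_n\to\nu$, and $\nu$ is neutral by continuity. For each fixed $h$, Taylor's theorem gives
$$0\le\frac{2\,G_{\nu_n}(e+t_nh)}{t_n^2}\le1+2z_n\cdot h+h^\top\Gamma_\nu h+o(1).$$
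Taking $h$ to be plus or minus a unit vector shows that $(z_n)$ is bounded. Any limit point $z$ satisfies
$$1+2z\cdot h+h^\top\Gamma_\nu h\ge0\qquad\text{for all }h.$$
Thus $z$ is orthogonal to the kernel of $\Gamma_\nu$, so $z=\Gamma_\nu h_0$ for some $h_0$. Setting $h=-h_0$ gives $|\Gamma_\nu^{1/2}h_0|\le1$. Hence $z\in Z$.

**Part 2: Every point of $Z$ is a limit.** The points $\Gamma_\nu h$ with $\nu$ neutral and $h^\top\Gamma_\nu h<1$ are dense in $Z$. Fix such a point, let $\varepsilon_n\to0$, and put $t_n=\sqrt{2\varepsilon_n}$.

By Lemma 2(c), there are refinements $\nu_n\to\nu$ that are neutral at the prices $p(\tau,e-t_nh)$. By Lemma 2(a), $G_{\nu_n}$ and its gradient vanish at $e-t_nh$. On the segment from $e-t_nh$ to $e$, the Hessian of $G_{\nu_n}$ converges uniformly to $\Gamma_\nu$. Therefore
$$G_{\nu_n}(e)=\varepsilon_n\big(h^\top\Gamma_\nu h+o(1)\big),\qquad \nabla G_{\nu_n}(e)=t_n\big(\Gamma_\nu h+o(1)\big).$$
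For large $n$, the output gain is at most $\varepsilon_n$, and the scaled price change converges to $\Gamma_\nu h$.

Parts 1 and 2 and the compactness of $Z$ give Hausdorff convergence. The maximum and minimum of $c\cdot z$ on $Z$ are $\pm\sqrt{\Gamma(c)}$.

**Part 3: The spanning condition.** Let $\nu$ be neutral and $v=M^{-1}c$. Since $\Gamma_\nu$ is positive semidefinite, $c^\top\Gamma_\nu c=0$ if and only if $\Gamma_\nu c=0$. This is equivalent to $(M(\tau_\nu)-M)v=0$ and hence, by (6), to $\mathbb E_{\mu'}[\xi_v]=0$ almost surely.

Suppose the spanning condition holds. Almost surely, $\mu'$ is concentrated on the support of $\mu$ and $\mathbb E_{\mu'}[u]=0$. Hence $\mathbb E_{\mu'}[\xi_v]=0$, and $\Gamma(c)=0$.

Suppose it fails. Then some component $\xi_{v,j}$ violates it on a set of beliefs of positive measure. For each such $\mu$, let $\phi$ be the residual from projecting $\xi_{v,j}$ on the components of $u$ in $L^2(\mu)$, rescaled so that $\max|\phi|=1$. Then
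$$\mathbb E_\mu[\phi]=0,\qquad \mathbb E_\mu[\phi u]=0,\qquad \mathbb E_\mu[\phi\,\xi_{v,j}]>0.$$
Split $\mu$ into $(1+\phi)\mu$ and $(1-\phi)\mu$ with equal probabilities, and leave all other beliefs unchanged. This refinement is neutral and has $\mathbb E_{\mu'}[\xi_v]\ne0$ with positive probability. Hence $\Gamma(c)>0$. ∎

**Proof of Theorem 2:**

**Part 1: A criterion.** Since $e\cdot p=\theta Y$, the set $Z$ lies on the line $e\cdot z=0$. It is a union of segments centered at zero, so it is itself a segment. Let $c$ select the wage and $v=M^{-1}c$, so that $\dot\rho\ne0$. By (7), $\xi_v$ is a multiple of $u=w(y-\rho)$ on the support of $\mu$ if and only if $\chi$ is an affine function of $y$ there. By Theorem 1, $Z$ is nondegenerate whenever this fails for a positive mass of beliefs.

**Part 2: The CES economy.** By Lemma 3(d) and Rolle's theorem, a line meets the graph of $\chi$ against $y$ in at most three points, and in at most two if $\sigma\le2$. Part 1 yields the third claim.

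**Part 3: General technologies.** Suppose that $\chi$ is not an affine function of $y$ on $(0,\infty)$. Choose $B_1,B_2,B_3$ such that the points $(y,\chi)$ are not collinear, and let $A$ be uniform on these three values. Set $w=1$, $r=\mathbb E[y(A)]$ and $e=(1,\mathbb E[n(A)])$, where $n(B)$ is the optimal ratio $N/K$. This is a no-data equilibrium with $K=1$, and Part 1 applies.

It remains to show that $F$ has the form (1) if $By'(B)=\eta y(B)+y_0$ for all $B>0$. The solutions of this equation are $y=CB^\eta-y_0/\eta$ if $\eta\ne0$, and $y=C+y_0\ln B$ if $\eta=0$. As $y$ is an increasing bijection of $(0,\infty)$, we must have $y=CB^\eta$ with $C,\eta>0$.

Let $\Pi(A,K,w)=\max_N\{AF(K,N)-wN\}$. Then $\Pi_K=CA^\eta w^{1-\eta}K^{-\eta/m}$. Since $\Pi$ is finite and continuous at $K=0$, we have $\eta<m$. Since $F(0,N)=F(0,1)N^\theta$, integration gives
$$\Pi=C_0A^mw^{1-m}+C_1A^\eta w^{1-\eta}K^{1-\eta/m},\qquad C_0\ge0,\quad C_1=\frac{C}{1-\eta/m}>0.\tag{8}$$
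Labor demand $-\Pi_w$ must be positive for large $w$, where the second term dominates. This forces $\eta\ge1$.

Put $\alpha=1/\eta-1/m\in(0,\theta]$. For suitable $a_0$ and $a_1$, the two terms in (8) are the profit functions of the activities $a_0N_1^\theta$ and $a_1K^\alpha N_2^{\theta-\alpha}$. Their sum is the profit function of (1). Since $F(K,N)=\inf_{w>0}\{\Pi(1,K,w)+wN\}$, the technology is (1). This proves the second claim.

**Part 4: Technologies of the form (1).** Now (8) holds with $\eta=1/(1-\theta+\alpha)\in[1,m)$. Define
$$S=\Big(\mathbb E_\tau\big[(\mathbb E_\mu[A^\eta])^{m/\eta}\big]\Big)^{\eta/m}.$$
By Jensen's inequality, every refinement weakly raises $S$. The capital choice satisfies $\rho=C\,\mathbb E_\mu[A^\eta]\,w^{-\eta}K^{-\eta/m}$. The two markets therefore clear if and only if
$$\rho=CSw^{-\eta}e_K^{-\eta/m},\qquad e_N=(m-1)C_0\,\mathbb E[A^m]\,w^{-m}+(\eta-1)\frac{C_1}{C}\,\rho\,e_K .$$
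If $\eta=1$, the second equation fixes $w$, and $\rho$ increases in $S$. If $\eta>1$, substituting the first equation into the second shows that $w$ increases in $S$. The second equation then shows that $\rho$ weakly increases.

In both cases, $r=\rho w$ weakly increases, and the labor share $\theta e_N/(e_N+\rho e_K)$ weakly decreases. ∎

**Proof of Theorem 3:** Let $\Phi_0(p)=\pi(\mu_0,p)+p\cdot e$. Then (2) reads $V(\tau)=Y(\tau)-\Phi_0(p(\tau))$, and $\nabla\Phi_0(\bar p)=c$.

**Part 1: The provider distorts.** For a pair of beliefs, define the value of telling them apart,
$$D(p)=\tfrac12\pi(\mu,p)+\tfrac12\pi(\tilde\mu,p)-\pi\big(\tfrac12\mu+\tfrac12\tilde\mu,p\big).$$

*(i) Some pair in the support of $\bar\tau$ has $D(\bar p)+v\cdot\nabla D(\bar p)<0$.* All terms below are evaluated at $\bar p$. Write
$$H_i=H(\mu_i),\qquad \tilde H=(H_1^{-1}+H_2^{-1})^{-1},\qquad \Delta=\big(K_p(\mu_2)-K_p(\mu_1)\big)v .$$
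By (R3), $\Delta\ne0$. By (R1) and (R2), there are beliefs $\tilde\mu_n\to\mu_2$ in the support and numbers $t_n\downarrow0$ with $K(\tilde\mu_n)-K(\mu_1)=-t_n\Delta$.

Consider the pair $(\mu_1,\tilde\mu_n)$. Let $\hat K_n$ be the capital chosen under the pooled belief. It converges to $K(\mu_1)$ by (R1). Put $d_1=K(\mu_1)-\hat K_n$ and $d_2=K(\tilde\mu_n)-\hat K_n$. The pooled first-order condition gives
$$(H_1+o(1))d_1+(H_2+o(1))d_2=0.$$
Together with $d_2-d_1=-t_n\Delta$, this yields $H_2d_2=-t_n\tilde H\Delta+o(t_n)$ and $H_1d_1=t_n\tilde H\Delta+o(t_n)$.

Using $\hat K_n$ instead of the optimal capital causes a second-order loss, so $D=O(t_n^2)$. By the envelope theorem and (5),
$$v\cdot\nabla D=\tfrac12\sum_{i=1,2}\big(K_p(\mu_i)v\big)^\top H_id_i+o(t_n)=-\tfrac12t_n\,\Delta^\top\tilde H\Delta+o(t_n).$$
The inequality thus holds for large $n$.

*(ii) Pooling is profitable.* By continuity, the inequality holds for all pairs drawn from two disjoint neighborhoods of $\mu_1$ and $\tilde\mu_n$. Both neighborhoods have positive $\bar\tau$-mass. Remove mass $\delta/2$ from each, proportionally, match the removed beliefs at random, and replace each pair by its average.

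For small $\delta>0$, this is a garbling $\tau_\delta$ with $\Phi_{\tau_\delta}=\Phi_{\bar\tau}-\delta\bar D$, where $\bar D$ is the mean of $D$ over the pairs. At $\delta=0$, we have $dY/d\delta=-\bar D$ and $dp/d\delta=M(\bar\tau)^{-1}\nabla\bar D$. Hence
$$\frac{dV}{d\delta}=-\bar D-v\cdot\nabla\bar D>0 .$$
Every non-distorting product earns $V(\bar\tau)$ by Lemma 2(a), so none is optimal.

**Part 2: The direction of the distortion.** Let $\tau^*$ be optimal and distorting. Since $V(\tau^*)\ge V(\bar\tau)$ and $Y(\tau^*)<Y(\bar\tau)$, we have $\Phi_0(p^*)<\Phi_0(\bar p)$. Convexity gives $c\cdot(p^*-\bar p)<0$.

**Part 3: The profitability economy.** Here $V=(1-\theta)Y-\pi(\mu_0,p)$, so the same argument gives $\pi(\mu_0,p^*)<\pi(\mu_0,\bar p)$. Let $(K_0,N_0)=X(\mu_0,\bar p)$ and $(\Delta r,\Delta w)=p^*-\bar p$. Convexity and $e\cdot p=\theta Y$ imply
$$K_0\Delta r+N_0\Delta w>0>e_K\Delta r+e_N\Delta w .$$
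If $K_0/N_0>e_K/e_N$, these inequalities force $\Delta r>0>\Delta w$. If $K_0/N_0<e_K/e_N$, they force the opposite signs. If the ratios are equal, the inequalities are inconsistent.

The ratios are equal at the no-data value of $\rho$. By Lemma 3(b), $K_0/N_0>e_K/e_N$ if and only if $\bar\rho$ is below that value, that is, if and only if the database raises the labor share. The other two cases correspond in the same way. ∎

**Proof of Corollary 1:** At $\bar p$, informed firms have $n^{1/\sigma}=(b/a)\bar\rho$, and uninformed firms have $\mathbb E[n^{1/\sigma}]=(b/a)\bar\rho$. By Jensen's inequality, uninformed firms are strictly more capital intensive if $\sigma<1$ and strictly less so if $\sigma>1$, as in Groh (2026, Lemma 3). Market clearing then gives $K_0/N_0>e_K/e_N$ if $\sigma<1$, and the reverse if $\sigma>1$. In particular, $c$ is not a multiple of $e$, so $\dot\rho\ne0$.

Let $\mu_1=\mu_0$, and let $\mu_2$ be the point mass on the $A$ that solves $y(AK_0^{\theta-1}/\bar w)=\bar\rho$. This $A$ is interior to the support, and informed capital is continuous and strictly increasing in $A$. Thus (R1) and (R2) hold.

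Under both beliefs, $y$ has mean $\bar\rho$. By Lemma 3(d), $\chi$ is strictly convex or strictly concave in $y$, so $\mathbb E_{\mu_1}[\chi]\ne\mathbb E_{\mu_2}[\chi]$. By (7), (R3) holds. The claims follow from Theorem 3 and Part 3 of its proof. ∎

**Proof of Proposition 1:**

**Part 1: The bound.** A firm that assigns positive probability to $A>0$ rents positive capital, and it hires labor exactly when $A>0$. Other firms use no inputs. The first-order conditions are $AF_N=w$ on $\{A>0\}$ and $\mathbb E_\mu[AF_K]=r$. They imply $w+r=\theta Y$, so $w=s\theta Y$.

Let $\psi=(K/N)^\gamma$ on $\{A>0\}$, and let $\tilde{\mathbb E}[\,\cdot\,]=\mathbb E[N\,\cdot\,]$ be the employment-weighted expectation. Since $KF_K/(NF_N)=a\psi/b$, market clearing gives $r=\mathbb E[AKF_K]=w(a/b)\tilde{\mathbb E}[\psi]$. Equivalently,
$$\tilde{\mathbb E}[a\psi+b]=b/s.\tag{9}$$
Next, $F_N=\theta bN^{\theta-1}(a\psi+b)^{(\theta-\gamma)/\gamma}$. Following Groh (2026), raise the labor condition to the power $m$ and take expectations. This gives
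$$Y_F^m=(sY/b)^m\;\tilde{\mathbb E}\big[(a\psi+b)^\kappa\big],\qquad \kappa=\frac{m-\sigma}{1-\sigma}>1.\tag{10}$$
By Jensen's inequality and (9), $Y_F^m\ge Y^m(s/b)^{m-\kappa}$, with equality if and only if $\psi$ is constant. Since $(\kappa-m)/m=\sigma\theta/(1-\sigma)$, this is the bound on $Y$.

The capital of producing firms is $\tilde{\mathbb E}[\psi^{1/\gamma}]\le1$, and $\psi\mapsto\psi^{1/\gamma}$ is strictly convex and decreasing. Hence $\tilde{\mathbb E}[\psi]\ge1$, so $s\le b$. If $s=b$, then $\psi\equiv1$ and $Y=Y_F$.

**Part 2: Attainability.** Fix $(s,Y)$ satisfying (3), and define $\bar\psi>1$ by $a\bar\psi+b=b/s$. Let $\psi$ take the values $\psi_1=1$ and $\psi_2\ge\bar\psi$, with the probabilities $\tilde P_1,\tilde P_2$ that give mean $\bar\psi$. As $\psi_2$ ranges over $[\bar\psi,\infty)$, the expectation in (10) varies continuously from $(b/s)^\kappa$ to infinity. Choose $\psi_2$ so that (10) holds. Set
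$$w=s\theta Y,\qquad r=(1-s)\theta Y,\qquad N_i=\psi_i^{-1/\gamma}\ge1,\qquad A_i=w/F_N(1,N_i).$$
Let the prior put probability $\tilde P_i/N_i$ on $A_i$ and the remainder on zero. Without data, the choices $K=1$ and $N_i$ clear both markets. They satisfy the labor condition by construction and the capital condition by (9). By (10), $\mathbb E[A^m]=Y_F^m$. ∎

**Proof of Proposition 2:**

**Part 1: False positives.** To obtain accuracy $q$, the provider needs a mass $\Pr(A>0)(1-q)/q$ of failing firms. This mass is available if and only if $q\ge\Pr(A>0)$.

Let a firm with report $A$ rent $q(A/Y_F)^m$ units of capital and, if the report is true, hire $(A/Y_F)^m$ units of labor. Both markets clear, and the first-order conditions hold at the prices (4). The provider earns $W(q)$.

**Part 2: An upper bound.** The share in (4) is $s(q)=b/(aq^\gamma+b)$, an increasing bijection from $(0,1]$ to $(0,b]$. Moreover, $Y(q)=Y_F(s(q)/b)^{\sigma\theta/(1-\sigma)}$.

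Any product earns at most $(1-\theta)Y-\pi(\mu_0,p)$ with $p=\theta Y(1-s,s)$. For given $s$, this is strictly increasing in $Y$. By Proposition 1, a product with share $s(q)$ earns at most $W(q)$. Equality requires $Y=Y(q)$ and hence $\psi\equiv q^\gamma$. In that case, producing firms hold exactly $q$ units of capital.

**Part 3: The maximizer.** Differentiating (4) gives
$$w'=Y_FF_K(q,1)\,(\theta-\gamma)s(q)>0,\qquad w'+r'=\theta Y_FF_K(q,1).$$
Thus $dr/dw=\theta/[(\theta-\gamma)s]-1$ is strictly decreasing, and $r$ is a strictly concave function of $w$ along (4). The function $\frac{1-\theta}{\theta}(w+r)-\pi(\mu_0,p)$ is concave in $p$ and strictly increasing in $r$. Hence $W$ is strictly concave as a function of $w$.

By Hotelling's lemma, $W'(q)$ has the sign of
$$1-\theta+\theta K_0-(\theta-\gamma)\,s(q)\,(K_0-N_0),\tag{11}$$
where $(K_0,N_0)$ are an uninformed firm's expected inputs at the prices (4). This expression is positive whenever $(\theta-\gamma)s(q)\le\theta$, which is exactly where $r'(q)\ge0$. Therefore $W$ has a unique maximizer $q^*\ge q_c$.

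**Part 4: Conclusion.** If $\Pr(A>0)\le q^*$, Parts 1 and 2 give the optimal product and the uniqueness of its outcome. For a two-point prior, accuracy $\Pr(A>0)$ conveys no information. Thus $W(\Pr(A>0))=0<W(1)$, and strict concavity implies $q^*>\Pr(A>0)$.

Finally, $q^*<1$ if and only if (11) is negative at $q=1$, which is the stated inequality. In that case, any feasible accuracy in $(q^*,1)$ earns strictly more than full information. Otherwise, Part 2 shows that no product earns more than $W(1)$. ∎

## References

Admati, A. R., & Pfleiderer, P. (1986). A monopolistic market for information. *Journal of Economic Theory, 39*, 400–438.

Akerlof, G. A., & Yellen, J. L. (1985). Can small deviations from rationality make significant differences to economic equilibria? *American Economic Review, 75*, 708–720.

Bergemann, D., Brooks, B., & Morris, S. (2015). The limits of price discrimination. *American Economic Review, 105*, 921–957.

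Bimpikis, K., Crapis, D., & Tahbaz-Salehi, A. (2019). Information sale and competition. *Management Science, 65*, 2646–2664.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Annals of Mathematical Statistics, 24*, 265–272.

Bonatti, A., Dahleh, M., Horel, T., & Nouripour, A. (2024). Selling information in competitive environments. *Journal of Economic Theory, 216*, 105779.

David, J. M., Hopenhayn, H. A., & Venkateswaran, V. (2016). Information, misallocation, and aggregate productivity. *Quarterly Journal of Economics, 131*, 943–1005.

Epstein, L. G. (1980). Decision making and the temporal resolution of uncertainty. *International Economic Review, 21*, 269–283.

Farboodi, M., Haghpanah, N., & Shourideh, A. (2025). Good data and bad data: The welfare effects of price discrimination. arXiv:2502.03641.

Glaeser, G. (1963). Racine carrée d'une fonction différentiable. *Annales de l'Institut Fourier, 13*, 203–210.

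Gollier, C., Jullien, B., & Treich, N. (2000). Scientific progress and irreversibility: An economic interpretation of the "Precautionary Principle". *Journal of Public Economics, 75*, 229–253.

Groh, C.-C. (2026). Data and inequality. arXiv:2611.39652.

Hartman, R. (1976). Factor demand with output price uncertainty. *American Economic Review, 66*, 675–681.

Kolotilin, A., Corrao, R., & Wolitzky, A. (2025). Persuasion and matching: Optimal productive transport. *Journal of Political Economy, 133*. arXiv:2311.02889.

Rayo, L., & Segal, I. (2010). Optimal information disclosure. *Journal of Political Economy, 118*, 949–987.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Salanié, F., & Treich, N. (2009). Option value and flexibility: A general theorem with applications. Working paper, Toulouse School of Economics.

Samuelson, P. A. (1947). *Foundations of Economic Analysis*. Harvard University Press.

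Segal, I. (1999). Contracting with externalities. *Quarterly Journal of Economics, 114*, 337–388.
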